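# Error Expansions for Space-Time Discretizations of the Minimal Time Problem for the Heat Equation with Nonnegative Controls

Claude

*Autonomous unpublished manuscript*

**Abstract.** If its boundary control must be nonnegative, the one-dimensional heat equation needs a positive time to pass from one steady state to another. We prove that the minimal times of finite difference and finite element discretizations with exact terminal constraint converge to this time, and we give a trace formula for the error. For the implicit Euler method, convergence holds if and only if the step size times the number of spatial unknowns tends to zero.

**Key words.** Time-optimal control, positivity constraints, exact terminal constraint, error estimates

**AMS subject classifications.** 49M25, 65M15, 65M60, 93B05

## 1. Introduction

This paper concerns the discretization of the following time-optimal control problem for a state $u$, a boundary control $q$, and a final time $T$:

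$$
\text{Minimize } T\quad\text{subject to}\quad
\left\{\begin{aligned}
&\partial_t u-\partial_x^2u=0 &&\text{in }(0,T)\times(0,1),\\
&\partial_xu(t,0)=0,\quad u(t,1)=q(t)\ge0 &&\text{for }t\in(0,T),\\
&u(0)=u_0,\quad u(T)=u_d &&\text{in }(0,1).
\end{aligned}\right.
\tag{$P$}
$$

The initial state $u_0$ and the target $u_d$ are distinct positive constants. The control has no upper bound, and the target has to be reached exactly.

Without the sign constraint, the transfer is possible in arbitrarily short time [7]. Lohéac, Trélat, and Zuazua [12] discovered that the constraint creates a positive minimal time $\bar T$, which is attained by a measure. Such waiting times were later found for semilinear [16] and fractional [2] equations. No formula for $\bar T$ is known, and the values reported in these papers come from discretized problems.

The finite difference version of $(P)$ on a fixed mesh is analyzed in [13], where the optimal control is shown to be a finite sum of impulses. To our knowledge, it has remained open whether the minimal times of such schemes converge to $\bar T$; the question is posed explicitly, for the fractional equation, in [2]. For the truncation to finitely many exact eigenmodes, convergence without a rate follows from compactness, because the constraints are nested; see [11]. Finite differences and finite elements do not have this property.

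The existing numerical analysis does not cover $(P)$. The error estimates in [3, 4, 18] concern bounded controls and a target ball of positive radius. For a point target and bounded distributed controls, convergence of optimal times under homogenization was recently proved in [1], without a rate. Uniform controllability results for discrete heat equations [6, 14, 15] bound the cost of unconstrained controls up to constants, which does not locate the threshold $\bar T$.

We answer the convergence question and identify the error. Let $A$ be the elliptic operator in $(P)$, and let $A_h$ be its discretization with $N$ unknowns and mesh size $h$. Put $\ell=k$ for the implicit Euler method with step size $k$, $\ell=-k$ for the explicit one, and $\ell=k=0$ if time is not discretized. If $Nk$ stays bounded and the explicit method satisfies a stability restriction, then for every $\varepsilon>0$

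$$
\bar T_{kh}=\bar T+2\left(\operatorname{tr}A_h^{-1}-\operatorname{tr}A^{-1}\right)+N\ell+O\big((k+h^2)^{2/3-\varepsilon}\big).
\tag{1.1}
$$

The explicit terms do not depend on $u_0$ or $u_d$, and the mesh is arbitrary. On a uniform mesh, (1.1) has three consequences:

- Linear finite elements converge with exact order one, and the error is $-h/3+O(h^{4/3-\varepsilon})$.
- For finite differences the trace term vanishes, and the error is $O(h^{4/3-\varepsilon})$.
- The implicit Euler method with $k=\theta h$ converges to the wrong value $\bar T+\theta$.

We do not claim that the exponent of the remainder is optimal. Nonstationary initial states and multidimensional domains are not treated.

Our starting point is an idea of Bonifacius, Pieper, and Vexler [3]. They turn the length of the horizon into a coefficient $\nu$ of the state equation and use $\nu$ as the direction of a linearized Slater condition. A defect of size $\gamma$ can then be repaired with $O(\gamma)$ extra time, and the continuous and discrete problems can be compared in both directions. In [3] the slack appears in a ball constraint. Our target has no interior, so we convert the dilation of time into slack in the sign constraint. This yields a Slater condition that always holds (Proposition 3.5).

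It remains to measure the defect. The Laplace transform of a feasible control, measured from the target, is divisible by the Blaschke product of the spectrum. At low frequencies this product acts as a delay by $2\operatorname{tr}A^{-1}$, which explains (1.1). The remaining phase error does not preserve positivity, and its treatment in Proposition 4.7 is the main technical step. The use of Blaschke products for exponential sums is classical [5, 7, 17], as are the exponential averages in Lemma 3.4 [9]. The formulation of $(P)$ as a moment problem is taken from [12].

Section 2 fixes the notation. Section 3 treats the continuous problem, and Section 4 proves the expansion for a general class of schemes. Section 5 applies it to concrete discretizations. Elementary estimates for Blaschke products are proved in the appendix.

## 2. Notation and main assumptions

Let $A=-\partial_x^2$ with the boundary conditions $\phi'(0)=\phi(1)=0$. Its eigenvalues are $\lambda_n=(n-\frac12)^2\pi^2$, and we write $\tau_n=1/\lambda_n$. The orthonormal eigenfunctions satisfy $(1,\phi_n)\ne0$. With $u=\sum_n y_n(t)(1,\phi_n)\phi_n$, the state equation and the end conditions become

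$$
\tau_ny_n'+y_n=q,\qquad y_n(0)=u_0,\qquad y_n(T)=u_d,\qquad n\in\mathbb N.
\tag{2.1}
$$

Controls are nonnegative finite measures on $[0,T]$, and (2.1) is understood through variation of constants. Sections 3 and 4 use only (2.1) and the following property.

**Assumption 2.1.** The sequence $(\tau_n)$ is strictly decreasing, and $c_1n^{-2}\le\tau_n\le c_2n^{-2}$ with $c_1,c_2>0$.

We identify locally integrable functions with measures. The Laplace transform is $\hat f(\zeta)=\int_{\mathbb R}e^{-\zeta s}f(ds)$, and we always write $\zeta=\eta+i\xi$.

Fix a nonnegative $\rho\in C_c^\infty(0,1)$ with $\int\rho=1$ and $\rho\ge1$ on $[\frac13,\frac23]$, and set $\rho_R=R^{-1}\rho(\cdot/R)$. In the half-plane $\eta\ge0$, the function $\hat\rho$ and its derivatives decay faster than any power of $|\zeta|$.

The positive constants $c$ and $C$ may change from line to line. They depend only on $u_0$, $u_d$, $(\tau_n)$, $\varepsilon$, and the constant $c_3$ of Assumption 4.1.

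## 3. Optimal control problem

### 3.1. Change of variables

We reverse time by $s=T-t$. The control is extended by $u_0$ before the start and by $u_d$ after the end. Let $e_n(s)=e^{-\lambda_ns}$ for $s\ge0$ and $e_n(s)=0$ for $s<0$.

**Definition 3.1.** A *history* with horizon $T$ is a locally finite real measure $v$ on $\mathbb R$ such that $v=u_d$ on $(-\infty,0)$, $v=u_0$ on $(T,\infty)$, and $w=v-u_d$ satisfies

$$
\int e_n\,dw=0\qquad\text{for all }n.
\tag{3.1}
$$

An *adjoint function* is a nonzero finite real linear combination $p$ of the $e_n$. We set

$$
\operatorname{gap}(p,T)=u_0\int_T^\infty p\,ds-u_d\int_{\mathbb R}p\,ds.
$$

Since $y_n(T)=\lambda_n\int e_n\,dv$, problem $(P)$ asks for the smallest horizon $\bar T$ of a nonnegative history. If $v$ is such a history, then $v*\rho_R$ is a smooth one with horizon $T+R$. Hence smooth controls give the same infimum.

If $v\ge-m$, then (3.1) with $n=1$ bounds the total variation of $v$ on $[0,T]$. For bounded horizons, we can therefore pass to weak-$*$ limits in (3.1) along subsequences. We refer to this as *compactness*.

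The next result is known [12]. We include a proof under Assumption 2.1, using the construction of [10].

**Proposition 3.2.** We have $0<\bar T<\infty$, and the minimum is attained.

*Proof.* Write $P(\zeta)=\prod_n(1-\tau_n\zeta)=\sum_jP_j\zeta^j$. Comparison with the product for $\sinh$ gives $|P_j|\le C^j/(2j)!$. Choose a smooth monotone $\Theta$ with $\Theta=0$ on $(-\infty,0]$, $\Theta=1$ on $[1,\infty)$, and $|\Theta^{(j)}|\le C^j(j!)^{3/2}$. The function

$$
w(s)=(u_0-u_d)\sum_{j\ge0}P_jT^{-j}\Theta^{(j)}(s/T)
$$

satisfies (3.1), because $\hat w$ contains the factor $P$. Moreover, $u_d+w\ge\min\{u_0,u_d\}-O(1/T)$. Thus $\bar T<\infty$, and compactness gives a minimizer.

If $\bar T=0$, then (3.1) gives $v(\{0\})=(u_d-u_0)\tau_n$ for all $n$, which is impossible. ∎

### 3.2. Duality

**Lemma 3.3.** Let $T>0$ and $m\ge0$. If there is no history $v\ge-m$ with horizon $T$, then there is an adjoint function $p$ with $p\ge0$ on $[0,T]$ and $\operatorname{gap}(p,T)>m\int_0^Tp\,ds$.

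*Proof.* By compactness, finitely many of the equations (3.1), including the first, already have no solution. For the nonnegative measure $v+m$ they read

$$
\int_{[0,T]}e_n\,d(v+m)=u_d\int_0^\infty e_n\,ds-u_0\int_T^\infty e_n\,ds+m\int_0^Te_n\,ds.
$$

The possible left-hand sides form a convex cone, which is closed because $e_1>0$ on $[0,T]$. Separating the right-hand side from this cone gives $p$. ∎

### 3.3. A linearized Slater condition

Stretching time by a factor $\nu$ divides all eigenvalues by $\nu$. We now move them back one at a time, by averages that improve the lower bound of the control.

**Lemma 3.4.** Let $v\ge-m$ be a history with horizon $T>0$, where $m\ge0$, and let $\nu>1$. Then there is a history with horizon $\nu T$ that is bounded below on $[0,\infty)$ by

$$
m'=-m+u_0(1-\nu^{-1})e^{-\lambda_1T}.
$$

*Proof.* Define $v_0(E)=\nu\,v(E/\nu)$ and $\alpha_n=\lambda_n/\nu$. We construct measures $v_j$ and write $w_j=v_j-u_d$. The transform $\hat w_0$ vanishes at all $\alpha_n$. Set

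$$
v_j=\nu^{-1}v_{j-1}+(1-\nu^{-1})f_j,\qquad f_j(s)=\alpha_j\int_{[s,\infty)}e^{-\alpha_j(t-s)}\,v_{j-1}(dt).
$$

Then $v_j=u_0$ on $(\nu T,\infty)$.

Suppose that $w_{j-1}=0$ on $(-\infty,0)$ and $\hat w_{j-1}(\alpha_j)=0$. Then $f_j=u_d$ on $(-\infty,0)$, so $w_j$ vanishes there too. The equation $f_j'=\alpha_j(f_j-v_{j-1})$ gives

$$
\hat w_j(\zeta)=\hat w_{j-1}(\zeta)\,\frac{1-\zeta/\lambda_j}{1-\zeta/\alpha_j}.
$$

By induction, $\hat w_j$ is the product of $\prod_{n\le j}(1-\zeta/\lambda_n)$ and the holomorphic function $\hat w_0/\prod_{n\le j}(1-\zeta/\alpha_n)$. It therefore vanishes at $\lambda_1,\dots,\lambda_j$ and at $\alpha_n$ for $n>j$.

For $0\le s\le\nu T$ we have $f_1(s)\ge-m+u_0e^{-\alpha_1\nu T}$. Hence $v_1\ge m'$ on $[0,\infty)$. The later steps preserve this bound, since $f_j(s)$ is an average of $v_{j-1}$ over $[s,\infty)$. Compactness completes the proof. ∎

**Proposition 3.5.** Let $c_0=u_0e^{-\lambda_1\bar T}/(2\bar T)$ and $0<\gamma\le\bar T/2$.

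(i) There is a history with horizon $\bar T+\gamma$ and $v\ge\min\{u_d,c_0\gamma\}$.

(ii) There is an adjoint function with $p\ge0$ on $[0,\bar T-\gamma]$ and $\operatorname{gap}(p,\bar T-\gamma)\ge c_0\gamma\int_0^{\bar T-\gamma}p\,ds$.

*Proof.* For (i), apply Lemma 3.4 to an optimal history with $\nu=1+\gamma/\bar T$.

For (ii), suppose that a history $v\ge-c_0\gamma$ with horizon $\bar T-\gamma$ exists. Take $\nu=(\bar T-\gamma/2)/(\bar T-\gamma)$, so that $1-\nu^{-1}\ge\gamma/(2\bar T)$. Lemma 3.4 then gives a nonnegative history with horizon $\bar T-\gamma/2$, which is impossible. Now apply Lemma 3.3. ∎

## 4. Space-time discretization

### 4.1. The discrete problem

A spatial discretization replaces $(\tau_n)$ by numbers $\tau_{h,1}>\dots>\tau_{h,N}>0$. We put $\tau_{h,n}=0$ for $n>N$. For $k=\ell=0$, the discrete problem is (2.1) with these numbers and $n\le N$.

For $k=|\ell|>0$, the final time is $T=Mk$ with $M\in\mathbb N$, and the controls are numbers $q^1,\dots,q^M\ge0$. The Euler methods read

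$$
y_n^j=a_ny_n^{j-1}+(1-a_n)q^j,\qquad y_n^0=u_0,\qquad y_n^M=u_d,\qquad n\le N.
\tag{4.1}
$$

Here $a_n=\tau_{h,n}/(\tau_{h,n}+k)$ in the implicit case $\ell=k$, and $a_n=1-k/\tau_{h,n}$ in the explicit case $\ell=-k$. In all cases, $\bar T_{kh}$ denotes the smallest feasible $T$.

**Assumption 4.1.** We have $\tau_{h,n}\le c_3n^{-2}$ and $Nk\le c_3$. If $\ell<0$, then also $k<\tau_{h,N}$.

We define

$$
d=k+\sup_n|\tau_{h,n}-\tau_n|,\qquad \delta=2\sum_n(\tau_{h,n}-\tau_n),\qquad L=\delta+N\ell.
\tag{4.2}
$$

Throughout this section, $d$ is sufficiently small. We have $|\delta|\le2\sum_n\min\{d,Cn^{-2}\}\le C\sqrt d$. In the explicit case $k<c_3N^{-2}$, so $Nk\le C\sqrt d$. Thus $-C\sqrt d\le L\le C$ in all cases.

Discrete histories and adjoint functions are defined as in Definition 3.1, with $e_n$ replaced by $e_{h,n}$ for $n\le N$. For $s\ge0$, we set $e_{h,n}(s)=e^{-s/\tau_{h,n}}$ if $k=0$, and $e_{h,n}(s)=a_n^{\lfloor s/k\rfloor}$ if $k>0$. In the latter case $v=q^{M-j}$ on $[jk,(j+1)k)$, and (3.1) is equivalent to (4.1). Lemma 3.3 with $m=0$ remains valid, with $T\in k\mathbb N$ and $[0,T)$ if $k>0$.

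**From now on, discrete histories and adjoint functions are translated by $-L$.** Thus $w$ and $p$ vanish on $(-\infty,-L)$. A nonnegative discrete history with horizon $T$ comes from a feasible control of duration at most $T+L$.

The word *system* means either the continuous or the discrete problem. For the continuous system, $k$, $\ell$, $\delta$, and $L$ are read as zero, while $d$ keeps the value (4.2).

Let $\omega(\zeta)=(e^{\ell\zeta}-1)/\ell$, with $\omega(\zeta)=\zeta$ for $\ell=0$. To the two systems we attach

$$
b_0(\zeta)=\prod_{n\ge1}\frac{1-\tau_n\zeta}{1+\tau_n\zeta},\qquad
b_h(\zeta)=e^{\delta\zeta}\prod_{n\le N}\frac{1-\tau_{h,n}\omega(\zeta)}{1-\tau_{h,n}\omega(-\zeta)}.
$$

We write $b$ for the function of the system under consideration. It has modulus one on the imaginary axis. For $k>0$, direct substitution gives

$$
e^{-L\zeta}b_h(\zeta)=\prod_{n\le N}\frac{e^{-k\zeta}-a_n}{1-a_ne^{-k\zeta}}.
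\tag{4.3}
$$

So in every case $e^{-L\zeta}b$ is a Blaschke product of the right half-plane with simple zeros. The following estimates are proved in Appendix A.

**Lemma 4.2.** There is $c_*>0$ such that the following holds for both systems.

(a) In $\Sigma=\{|\eta|\le c_*(1+|\xi|),\ k|\xi|\le\pi\}$, the function $b$ has no zeros or poles, and
$$\big|\log|b(\zeta)|\big|\le C|\eta|\big((1+|\xi|)^{-1/2}+\sqrt d\big).$$
Moreover, $c\le|b|\le C$ in the whole strip $|\eta|\le c_*$.

(b) For $\eta\ge0$ and $1\le|\zeta|\le c/d$, we have $|b(\zeta)|\le\exp(-c\eta|\zeta|^{-1/2})$.

(c) We have $(b_h/b_0)(i\xi)=e^{i\varphi(\xi)}$ with $\varphi$ real, $\varphi(0)=\varphi'(0)=0$, and $|\varphi''|\le C$. For $|\xi|\le1/d$,
$$|\varphi''(\xi)|\le Cd\,(1+|\xi|)^{-1/2}.$$

### 4.2. Stability estimates

The results of this subsection hold for both systems.

**Lemma 4.3.** Let $v$ be a nonnegative history with horizon at most $2\bar T$, and let $p$ be an adjoint function. Then $v([s,s+1])\le C$ for all $s$. The functions $\hat w/b$ and $\hat p(-\zeta)b(\zeta)$ are holomorphic for $\eta>0$, and there

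$$
|\hat w(\zeta)|\le C(1+|\zeta|^{-1})|b(\zeta)|,\qquad|\hat p(-\zeta)b(\zeta)|\le\|p\|_{L^1(\mathbb R)}.
$$

*Proof.* Undoing the translation replaces $b$ by $B=e^{-L\zeta}b$ and leaves the claims unchanged. The duration of the control is at most $2\bar T+L\le C$. Since $\tau_{h,1}\ge\tau_1/2$, the first moment equation bounds its mass. Hence $\zeta\hat w(\zeta)/(1+\zeta)$ is bounded by $C$ for $\eta>0$.

This function vanishes at all zeros of $B$. For $k=0$, this is (3.1). For $k>0$, it follows from $\hat w(\zeta)=\zeta^{-1}(1-z)\sum_jw_jz^j$, where $z=e^{-k\zeta}$ and $w_j$ is the value of $w$ on $[jk,(j+1)k)$. Dividing a bounded holomorphic function by a Blaschke product formed from some of its zeros does not increase its supremum [8, Chapter II]. This gives the first estimate.

For $k=0$, the function $\hat p(-\zeta)$ is rational, decays at infinity, and has simple poles at zeros of $B$. For $k>0$, it has the form $\zeta^{-1}(1-z)\sum_n\kappa_n/(z-a_n)$. In both cases $\hat p(-\zeta)B(\zeta)$ is holomorphic and bounded for $\eta>0$. On the imaginary axis it is bounded by $\|p\|_{L^1}$, so the Phragmén–Lindelöf principle gives the second estimate. ∎

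**Lemma 4.4.** Let $p$ be an adjoint function with $\|p\|_{L^1(\mathbb R)}=1$.

(i) For $s,t\ge\bar T/4$, we have $|p(s)|\le C$ and $|p(s)-p(t)|\le C(|s-t|+d)$.

(ii) We have $\int_{-\infty}^{\bar T/2}|p|\,ds\ge c$.

(iii) Let $J\in\mathbb N$, $C\sqrt d\le s\le3\bar T$, and $R>0$, where $R\in k\mathbb N$ if $k>0$. Then
$$|p(s)|\le2^J\sum_{j=1}^J|p(s+jR)|+C_JR^Js^{-2J-2}.$$

*Proof.* Lemmas 4.2(a) and 4.3 show that $\hat p$ is holomorphic in $\Sigma$, and

$$
|\hat p(\zeta)|\le\exp\Big(C|\eta|\big((1+|\xi|)^{-1/2}+\sqrt d\big)\Big)\qquad\text{for }\zeta\in\Sigma,\ \eta\le0.
\tag{4.4}
$$

Let $\chi(\zeta)=k\zeta/(1-e^{-k\zeta})$, with $\chi=1$ for $k=0$. This function is bounded in $\Sigma$. Let $\mathcal C$ be the left boundary $\eta=-c_*(1+|\xi|)$ of $\Sigma$, oriented upwards, and define

$$
\tilde p(s)=\frac1{2\pi i}\int_{\mathcal C}\hat p(\zeta)\chi(\zeta)e^{\zeta s}\,d\zeta.
$$

For $s>-L$ we have $p(s)=\tilde p(s^*)$. Here $s^*=s$ if $k=0$, and otherwise $s^*$ is the left endpoint of the time step containing $s$. For $k=0$, this is the residue theorem. For $k>0$, it is the formula for the coefficients of a Fourier series, with the path moved from $[-i\pi/k,i\pi/k]$ to $\mathcal C$. The horizontal pieces cancel, since the integrand at $s^*$ is $2\pi i/k$-periodic.

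By (4.4), we have $|\hat p|\le Ce^{|\eta|\bar T/32}$ on $\mathcal C$. Hence $\tilde p$ is holomorphic in the half-strip $\operatorname{Re}s>\bar T/8$, $|\operatorname{Im}s|<c_*\bar T/32$. There it satisfies $|\tilde p(s)|\le Ce^{-c_*\operatorname{Re}s/2}$. Cauchy's estimate gives (i).

If (ii) fails, there is a sequence of systems and adjoint functions for which $d\to0$ and the integral in (ii) tends to zero. By Montel's theorem, a subsequence of the $\tilde p$ converges locally uniformly. The limit vanishes on $(\bar T/4,\bar T/2)$, and hence identically. Dominated convergence then gives $\|p\|_{L^1}\to0$, a contradiction.

For (iii), put $\Xi=C's^{-2}$. If $C'$ is large and $s\ge C\sqrt d$ with $C$ large, then $\Xi\le1/d$, and (4.4) is at most $e^{|\eta|s/4}$ for $|\xi|\ge\Xi$. Replace the part $|\xi|\le\Xi$ of $\mathcal C$ by the segment $[-i\Xi,i\Xi]$ and two horizontal segments. On the new path, $|\hat p(\zeta)e^{\zeta t}|\le e^{-|\eta|s/4}$ for all $t\ge s/2$. Therefore

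$$
|\tilde p^{(J)}(t)|\le C_J\big((1+\Xi)^{J+1}+s^{-J-1}\big)\le C_Js^{-2J-2}\qquad\text{for }t\ge s/2.
$$

The $J$th forward difference of $p$ at $s$ with step $R$ equals that of $\tilde p$ at $s^*\ge s/2$. It is thus bounded by $C_JR^Js^{-2J-2}$, which proves (iii). ∎

We now fix $\varepsilon\in(0,\frac1{20}]$. The next lemma says that, near the final time, every feasible control equals the target on average.

**Lemma 4.5.** There is $R_0>0$ such that every nonnegative history with horizon at most $2\bar T$ satisfies

$$
u_d/2\le(v*\rho_R)(s)\le2u_d\qquad\text{for }d^{2/3}\le R\le R_0,\quad s\le R^{1/2+\varepsilon}.
$$

*Proof.* We have

$$
(w*\rho_R)(s)=\frac1{2\pi i}\int_{\eta=1}\hat w(\zeta)\hat\rho(R\zeta)e^{\zeta s}\,d\zeta,
$$

and $|\hat w|\le C$ on this line. Let $X=R^{-1/2-\varepsilon}$ and $Y=R^{-1-\varepsilon}$. Replace the part $|\xi|\le Y$ of the path by the other three sides of the rectangle $[1,X]\times[-Y,Y]$.

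On this rectangle, $|e^{\zeta s}|\le e$ and $|\zeta|\le2Y\le c/d$. Lemmas 4.2(b) and 4.3 give $|\hat w|\le C\exp(-c\eta Y^{-1/2})$ there. The right side thus contributes at most $CY\exp(-cR^{-\varepsilon/2})$. On the rest of the path $R|\xi|\ge R^{-\varepsilon}$, so its contribution is smaller than any power of $R$. Hence $|(w*\rho_R)(s)|\le u_d/2$ if $R_0$ is small. ∎

### 4.3. Comparison of the continuous and the discrete problem

Let $v$ be a nonnegative history of one system, with horizon at most $2\bar T$. Let $p$ be an adjoint function of the other system, with $\|p\|_{L^1}=1$. We study

$$
\Gamma(r)=\int p(s+r)\,w(ds).
$$

By Lemma 4.3, the integral of $|\Gamma|$ over any unit interval is at most $C$. If $v$ and $p$ belonged to the same system, $\Gamma$ would vanish for $r\ge0$. The following lemma replaces this orthogonality.

**Lemma 4.6.** For $d^{2/3}\le R\le1$, there is a function $\kappa_R$ with $\int\kappa_R\,dr=0$ and

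$$
\int\Gamma\rho_R\,dr=-\int\Gamma\kappa_R\,dr,\qquad|\kappa_R(r)|\le Cd\,R^{-1/2}(R+|r|)^{-2}.
$$

*Proof.* Let $b_v$ and $b_p$ belong to the systems of $v$ and $p$. Define $\kappa_R$ as the inverse Fourier transform of

$$
F(\xi)=\hat\rho(iR\xi)\big((b_p/b_v)(i\xi)-1\big)=\hat\rho(iR\xi)\big(e^{\pm i\varphi(\xi)}-1\big).
$$

For $|\xi|\le1/d$, Lemma 4.2(c) gives $|\varphi^{(j)}|\le Cd(1+|\xi|)^{3/2-j}$ for $j=0,1,2$. For $|\xi|\ge1/d$, we have $|F|+|F''|\le C\xi^2(R|\xi|)^{-12}$, and the integral of this bound is at most $CR^{-12}d^9\le Cd$. Hence

$$
\|F\|_{L^1}\le CdR^{-5/2},\qquad\|F''\|_{L^1}\le C(dR^{-1/2}+d^2R^{-2})\le CdR^{-1/2}.
$$

These estimates give the bound on $\kappa_R$, and $F(0)=0$ gives $\int\kappa_R\,dr=0$.

By Lemma 4.2(a), the inversion integral can be moved to a line $\eta=\eta_0>0$ close to the imaginary axis. On this line, $\int\Gamma(r)e^{\zeta r}dr=\hat p(-\zeta)\hat w(\zeta)$ with absolute convergence. Fubini's theorem yields

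$$
\int\Gamma\,(\rho_R+\kappa_R)\,dr=\frac1{2\pi i}\int_{\eta=\eta_0}\big[\hat p(-\zeta)b_p(\zeta)\big]\,\frac{\hat w(\zeta)}{b_v(\zeta)}\,\hat\rho(R\zeta)\,d\zeta.
$$

By Lemma 4.3, the integrand is holomorphic and $O(|\zeta|^{-2})$ for $\eta\ge\eta_0$. The integral is therefore zero. ∎

Set $\sigma=d^{1/(3/2+20\varepsilon)}$, so that $\sigma\ge d^{2/3}$.

**Proposition 4.7.** Let $v$ and $p$ be as above. Suppose that $v$ has horizon $T_1\in[\bar T/2,3\bar T/2]$ and that $v\ge m\ge0$. Let $T_2=T_1+\sigma$, and suppose that $p\ge0$ on $(-\infty,T_2)$ and $g:=\operatorname{gap}(p,T_2)\ge0$. Then

$$
m+g\le C\sigma.
$$

*Proof.* Let $\mu$ be the restriction of $v$ to $(-\infty,T_1]$. Define

$$
\Phi(r)=\int|p(s+r)|\,\mu(ds),\qquad\Psi(R)=\int\Phi\rho_R\,dr=\int|p|\,(\mu*\rho_R)\,ds,
$$

$$
K=\sup_{R\ge\sigma}R^{-2+10\varepsilon}\int_{-R}^R|\Gamma-g|\,dr,\qquad\vartheta=d\,\sigma^{-3/2-10\varepsilon}=\sigma^{10\varepsilon}.
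$$

Since $g\le C$ and $\int_{-R}^R|\Gamma|\,dr\le C(1+R)$, the number $K$ is finite. We will show that it is bounded independently of $d$.

*Step 1: $\Gamma-g$ is almost nonnegative.* With $p_-=\max\{-p,0\}$, the definitions give

$$
\Gamma(r)-g-\Phi(r)=-2\int p_-(s+r)\,\mu(ds)+u_0\int_{T_1+r}^{T_2}p\,ds.
$$

Let $|r|\le\bar T/4$. For $s\le T_1$, the value $p_-(s+r)$ vanishes unless $T_2\le s+r\le T_2+|r|$. In that case it is at most $C(|r|+d)$ by Lemma 4.4(i). Together with the mass bound of Lemma 4.3, this gives

$$
|\Gamma(r)-g-\Phi(r)|\le C(|r|+\sigma).
\tag{4.5}
$$

*Step 2: Averages over $r>0$.* Let $\sigma\le R\le\min\{1,\bar T/4\}$. We use Lemma 4.6, subtract the constant $g$, and decompose dyadically:

$$
\begin{aligned}
\Big|\int\Gamma\rho_R\,dr\Big|=\Big|\int(\Gamma-g)\kappa_R\,dr\Big|
&\le CdR^{-1/2}\sum_{j\ge0}(2^jR)^{-2}\int_{|r|\le2^jR}|\Gamma-g|\,dr\\
&\le CKd\,R^{-1/2-10\varepsilon}\le CK\vartheta R.
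\end{aligned}
\tag{4.6}
$$

Since $g\ge0$, it follows from (4.5) that

$$
\Psi(R)\le C(1+K\vartheta)R.
\tag{4.7}
$$

*Step 3: Averages over both signs of $r$.* Let $\sigma\le R\le R_1$, where $R_1$ is a small constant. Put $S=R^{1/2-\varepsilon}$ and $Q=R^{1-5\varepsilon}$. For $R_1$ small, we have $6R\le Q$ and $S+R+Q\le Q^{1/2+\varepsilon}<T_1$. We split $\mu$ at the point $S$.

Consider first the part $s\le S$. For $t\le S+R$, the upper bound in Lemma 4.5, at scale $Q$ and at the point $t+Q/2$, gives $\mu([t-R,t+R])\le CQ$. The lower bound in that lemma gives $\int_{-\infty}^{S+R}|p|\,dt\le C\Psi(Q)$. By (4.7),

$$
\int_{-R}^R\int_{s\le S}|p(s+r)|\,\mu(ds)\,dr\le CQ\,\Psi(Q)\le C(1+K\vartheta)R^{2-10\varepsilon}.
$$

On the part $s>S$, we have $s+r\ge S/2\ge C\sqrt d$. Apply Lemma 4.4(iii) with $J=\lceil1/\varepsilon\rceil$ and an admissible step in $[2R,3R]$, which exists because $k\le R$. Since $R^JS^{-2J-2}\le R$, we obtain

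$$
\int_{-R}^R\int_{s>S}|p(s+r)|\,\mu(ds)\,dr\le C\int_R^{(3J+1)R}\Phi\,dr+CR^2\le C(1+K\vartheta)R^2.
$$

The last inequality follows from $\int_t^{2t}\Phi\,dr\le3t\,\Psi(3t)$ and (4.7).

Adding the two parts and using (4.5), we find

$$
\int_{-R}^R|\Gamma-g|\,dr\le C(1+K\vartheta)R^{2-10\varepsilon}.
$$

For $R\ge R_1$, the same bound follows from $\int_{-R}^R|\Gamma-g|\,dr\le C(1+R)$. Thus $K\le C(1+K\vartheta)$. Since $\vartheta\to0$ as $d\to0$, we conclude that $K\le C$.

*Step 4: Conclusion.* Let $0<r<\sigma$. Then $v=u_0$ wherever $s+r\ge T_2$, and so

$$
\Gamma(r)=\int_{s+r<T_2}p(s+r)\,v(ds)+g\ge m\int_{-\infty}^{T_2}p\,ds+g\ge cm+g
$$

by Lemma 4.4(ii). Integrate against $\rho_\sigma$ and apply (4.6) with $R=\sigma$. ∎

### 4.4. Error expansion for the minimal time

The main result now follows by inserting the two Slater points of Proposition 3.5.

**Theorem 4.8.** Let Assumptions 2.1 and 4.1 hold. For every $\varepsilon>0$, there are $C,d_0>0$ such that, for $d\le d_0$, the discrete problem has a solution and

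$$
\Big|\bar T_{kh}-\bar T-2\sum_n(\tau_{h,n}-\tau_n)-N\ell\Big|\le C\,d^{2/3-\varepsilon}.
$$

*Proof.* Let $\gamma=C_1\sigma$, where $C_1$ will be large compared with the constants above. For small $d$, we have $c_0\gamma\le u_d$ and $\gamma+\sigma\le\bar T/2$.

*Upper bound.* Set $T_1=\bar T+\gamma$ and $T_2=T_1+\sigma$. Let $T'$ be the smallest admissible duration with $T'\ge T_2+L$, so that $T'\le T_2+L+k$. Suppose that no discrete control of duration $T'$ is feasible.

The discrete version of Lemma 3.3 then gives a translated adjoint function with $p\ge0$ on $(-\infty,T'-L)$ and $\operatorname{gap}(p,T'-L)>0$. Lowering the horizon to $T_2$ does not decrease the gap. Normalize $p$ and apply Proposition 4.7 with the continuous history from Proposition 3.5(i). We obtain $c_0\gamma\le C\sigma$, which is false for large $C_1$.

Thus the discrete problem is feasible. It has a solution by compactness, and $\bar T_{kh}\le\bar T+L+\gamma+\sigma+k$.

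*Lower bound.* Set $T_2=\bar T-\gamma$ and $T_1=T_2-\sigma$. If $\bar T_{kh}\le T_1+L$, there is a nonnegative discrete history with horizon $T_1$. Normalize the continuous adjoint function from Proposition 3.5(ii). By Lemma 4.4(ii), its gap at $T_2$ is at least $c\gamma$. Proposition 4.7 gives $c\gamma\le C\sigma$, which is again false for large $C_1$. Hence $\bar T_{kh}>\bar T+L-\gamma-\sigma$.

Together, the two bounds give $|\bar T_{kh}-\bar T-L|\le C\sigma$. The exponent in $\sigma=d^{1/(3/2+20\varepsilon)}$ tends to $2/3$ as $\varepsilon\to0$, so the claim follows after renaming $\varepsilon$. ∎

**Corollary 4.9.** Under the same assumptions, let $d\to0$ and $Nk\to0$. Then $\bar T_{kh}\to\bar T$. The discrete optimal controls are bounded as measures, and each weak-$*$ accumulation point is optimal for $(P)$.

*Proof.* We have $L\to0$, and the mass bound is contained in Lemma 4.3. For each $n$, the functions $e_{h,n}$ converge to $e_n$ uniformly on $[0,\infty)$ and in $L^1$. We can therefore pass to the limit in (3.1). ∎

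## 5. Examples

### 5.1. Finite elements and finite differences

Divide $(0,1)$ into cells $K_1,\dots,K_N$ of lengths $h_i$, and let $h=\max_ih_i$. Let $\tilde V_h$ be the space of continuous piecewise linear functions, and let $V_h$ be the subspace of those vanishing at $x=1$. The inner product $(\cdot,\cdot)_h$ is either that of $L^2(0,1)$ (*finite elements*) or its trapezoidal approximation (*finite differences*).

Define $A_h$ on $V_h$ by $(A_h\phi,\psi)_h=(\phi',\psi')$. Let $1_h\in V_h$ be the $(\cdot,\cdot)_h$-projection of the constant $1$. The semidiscrete problem is

$$
\partial_tu_h+A_h(u_h-q\,1_h)=0,\qquad u_h(0)=u_01_h,\qquad u_h(T)=u_d1_h.
\tag{5.1}
$$

With the trapezoidal rule, this is the usual three-point scheme with boundary value $q$. With the exact inner product and smooth $q$, it is the equation satisfied by the $L^2$-projection onto $V_h$ of the Galerkin solution with boundary value $q$. Time is left continuous or discretized by one of the Euler methods.

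**Theorem 5.1.** Let $Nk\le c_3$. For the explicit method, assume also that $k\lambda_{\max}(A_h)<1$. Then, for every $\varepsilon>0$ and sufficiently small $k+h^2$,

$$
\bar T_{kh}=\bar T+\delta+N\ell+O\big((k+h^2)^{2/3-\varepsilon}\big),\qquad
\delta=\begin{cases}-\frac13\sum_ih_i^2&\text{for finite elements},\\[2pt] 0&\text{for finite differences}.\end{cases}
$$

The constants are independent of the mesh.

*Proof.* Suppose that $A_h\phi=\lambda\phi$ and $(1,\phi)_h=0$. Then $(\phi',\psi')=\lambda(\phi,\psi)_h$ holds for all $\psi\in\tilde V_h=V_h\oplus\mathbb R1$. This is a tridiagonal system with strictly negative off-diagonal entries, so $\phi(1)=0$ forces $\phi=0$. Consequently, the eigenvalues $1/\tau_{h,n}$ of $A_h$ are simple, and $1_h$ has a nonzero component in every eigendirection. Thus (5.1) and its Euler discretizations have the form of Section 4.1.

Equip $V=\{\phi\in H^1(0,1):\phi(1)=0\}$ with the inner product $(\phi',\psi')$. Then $V$ is the orthogonal sum of $V_h$ and the spaces $H_0^1(K_i)$. Let $E\colon V\to L^2(0,1)$ be the embedding and $P_h$ the orthogonal projection onto $V_h$. Then

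$$
A^{-1}=EE^*=EP_hE^*+E(I-P_h)E^*.
$$

The first summand has the finite element values $\tau_{h,n}$ as its nonzero eigenvalues. The second has the eigenvalues $h_i^2/(\pi j)^2$ with $i\le N$ and $j\in\mathbb N$. The min-max principle and additivity of the trace give

$$
0\le\tau_n-\tau_{h,n}\le h^2/\pi^2,\qquad\sum_n(\tau_n-\tau_{h,n})=\frac16\sum_ih_i^2.
$$

For the trapezoidal rule and $\phi\in V_h$, we have

$$
(\phi,\phi)_h=\|\phi\|_{L^2}^2+\frac16\sum_ih_i^2\|\phi'\|_{L^2(K_i)}^2\le3\|\phi\|_{L^2}^2.
$$

Use the orthonormal basis of $V_h$ whose derivatives are the normalized indicator functions of the cells. In this basis the added form is diagonal, with entries $h_i^2/6$. Passing to the trapezoidal rule therefore increases each $\tau_{h,n}$ by at most $h^2/6$, and their sum by exactly $\frac16\sum_ih_i^2$.

In both cases $\tau_{h,n}\le3\tau_n$ and $d\le k+h^2/6$, and $\delta$ has the stated value. Now apply Theorem 4.8. ∎

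**Remark 5.2.** In [12], both ends of the interval carry a control. For constant data, averaging a feasible trajectory with its mirror image reduces that problem to $(P)$ on half of the interval. The same reduction applies to symmetric meshes with a node at the midpoint.

### 5.2. The implicit Euler method

**Corollary 5.3.** Consider either scheme of Theorem 5.1 with the implicit Euler method.

(i) As $k,h\to0$, we have $\bar T_{kh}\to\bar T$ if and only if $Nk\to0$.

(ii) As in [3], fix $M$ steps on a reference interval, so that $k=\nu/M$. Let $\bar\nu_{Mh}$ be the infimum of all feasible $\nu>0$. If $N/M\le\theta<1$, then, as $h\to0$,

$$
\bar\nu_{Mh}=\frac{\bar T+\delta}{1-N/M}+O\big((M^{-1}+h^2)^{2/3-\varepsilon}\big).
$$

*Proof.* For a feasible control with $M$ steps, $(1-z)\sum_jw_jz^j$ is a polynomial of degree at most $M$. It vanishes at $a_1,\dots,a_N$ and equals $u_0-u_d\ne0$ at $z=1$. Hence $M\ge N$, that is, $\bar T_{kh}\ge Nk$. This settles (i) along sequences with $Nk\to\infty$. Along sequences with bounded $Nk$, Theorem 5.1 applies.

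For (ii), note that the state can be held at the target. So $\nu$ is feasible exactly if $\bar T_{kh}\le\nu$ for $k=\nu/M$. Theorem 5.1 applies uniformly for $0<\nu\le2\bar T/(1-\theta)$, with $N\ell=\nu N/M$. Solving the resulting inequality for $\nu$ gives the claim. ∎

### 5.3. Modal truncation

Finally, keep only the first $N$ equations in (2.1). Then $d=\tau_{N+1}\le CN^{-2}$ and $\delta=-2\sum_{n>N}\tau_n$. Theorem 4.8 gives

$$
\bar T_N=\bar T-\frac2{\pi^2N}+O\big(N^{-4/3+\varepsilon}\big).
$$

Thus the truncation converges only with order one, although all retained modes are exact.

## Appendix A. Estimates for the Blaschke products

*Proof of Lemma 4.2.* Let $\tau$ stand for $\tau_n$ or $\tau_{h,n}$, and put

$$
f_\tau(\zeta)=1-\tau\omega(\zeta),\qquad\beta_{\tau,\ell}(\zeta)=\frac{\tau e^{\ell\zeta}}{f_\tau(\zeta)}.
$$

Formulas containing $1/\ell$ are read as limits when $\ell=0$. Differentiation gives

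$$
\frac{b'}{b}(\zeta)=\delta-\sum_n\big(\beta_{\tau,\ell}(\zeta)+\beta_{\tau,\ell}(-\zeta)\big),\qquad\beta_{\tau,\ell}'=\ell\beta_{\tau,\ell}+\beta_{\tau,\ell}^2.
\tag{A.1}
$$

*(a)* For $\tau>0$ we have $\tau+\ell>0$ by Assumption 4.1, and

$$
|f_\tau(i\xi)|^2=1+2\tau(\tau+\ell)\,\frac{1-\cos\ell\xi}{\ell^2}\ge1.
\tag{A.2}
$$

If $k|\xi|\le\pi$, this implies $|f_\tau(i\xi)|\ge c(1+\tau|\xi|)$. Indeed, either $\tau\ge2k$, so that $\tau+\ell\ge\tau/2$, or $\tau|\xi|\le2\pi$.

For small $c_*$, we have $|\omega'|\le e$ in $\Sigma$. Since $\tau\le C$, the lower bound for $|f_\tau|$ extends to $\Sigma$ after decreasing $c_*$. Hence

$$
\sum_n|\beta_{\tau,\ell}(\pm\zeta)|\le C\sum_n\min\{n^{-2},|\xi|^{-1}\}\le C(1+|\xi|)^{-1/2}\qquad\text{in }\Sigma.
\tag{A.3}
$$

Integrating (A.1) horizontally from the imaginary axis and using $|\delta|\le C\sqrt d$ gives the estimate in $\Sigma$. The bound in the strip follows, because $|b|$ is $2\pi i/k$-periodic if $k>0$.

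*(b)* Let $\eta\ge0$, $|\zeta|\ge1$, and $k|\zeta|\le1/2$. Then $-\omega(-\zeta)/\zeta$ differs from $1$ by at most $1/2$. Therefore $c(1+\tau|\zeta|)\le|f_\tau(-\zeta)|\le C(1+\tau|\zeta|)$. Furthermore,

$$
|f_\tau(-\zeta)|^2-|f_\tau(\zeta)|^2=4\tau\,\frac{\sinh\ell\eta}{\ell}\Big(\cos\ell\xi-\tau\,\frac{\cosh\ell\eta-\cos\ell\xi}{\ell}\Big)\ge2\tau\eta-8\tau^2\eta k|\zeta|^2.
$$

Using $\log t\le t-1$, we obtain

$$
\log|b(\zeta)|\le\eta\Big(C\sqrt d-c\sum_n\frac{\tau}{(1+\tau|\zeta|)^2}+Ck\sum_n\min\{1,\tau^2|\zeta|^2\}\Big).
$$

The second sum is at most $C|\zeta|^{1/2}$. In the first, keep only the indices $|\zeta|^{1/2}\le n\le2|\zeta|^{1/2}$. If $d|\zeta|\le c_1/8$, these satisfy $c_1/8\le\tau|\zeta|\le C$, so the first sum is at least $c|\zeta|^{-1/2}$. For $d|\zeta|$ small enough, this term dominates the other two.

*(c)* By (A.1) and the definition of $\delta$, we have $\varphi'(0)=0$. By (A.2), $|\beta_{\tau,\ell}(i\xi)|\le\tau$, and (A.1) then gives $|\varphi''|\le C$.

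Now let $\zeta=i\xi$ with $|\xi|\le1/d$. We have $|e^{\ell\zeta}-1|\le k|\xi|$ and $|\omega(\zeta)-\zeta e^{\ell\zeta}|\le k\xi^2$. Hence, for $\tau=\tau_{h,n}$,

$$
|\beta_{\tau,\ell}-\beta_{\tau,0}|=\frac{\big|\tau(e^{\ell\zeta}-1)+\tau^2(\omega(\zeta)-\zeta e^{\ell\zeta})\big|}{|f_\tau(\zeta)|\,|1-\tau\zeta|}\le Ck,\qquad|\beta_{\tau,0}-\beta_{\tau_n,0}|\le|\tau-\tau_n|\le d.
$$

The second identity in (A.1) yields

$$
|\beta_{\tau,\ell}'-\beta_{\tau_n,0}'|\le Cd\,\big(|\beta_{\tau,\ell}|+|\beta_{\tau_n,0}|\big).
$$

Summing over $n$ and using (A.3) proves the bound on $\varphi''$. ∎
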